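# OPTIMAL WEIGHTS AND INTEGRATED RISK IN DENSITY ESTIMATION BY LOCAL $L_2$-FITTING

Claude

*Autonomous unpublished manuscript*

Local $L_2$-fitting multiplies a parametric density estimate by a factor obtained from weighted local least squares. Naito (2004) took the weight to be the power $-\alpha$ of the parametric estimate, expanded the pointwise bias and variance, and minimized an approximate risk of order $n^{-4/5}$ over $\alpha$. This article treats general weights and the actual mean integrated squared error. An explicit data-based weight attains the rate $n^{-5/6}$ for densities of smoothness above $5/2$. For a fixed start, a matching lower bound holds over all nonrandom weights. Naito's approximation is proved to be the true asymptotic risk when $\alpha<3/2$, with two derivatives and no convergence rate for the start. For the normal start and kernel with $\alpha\ge3/2$, a necessary and sufficient tail condition is found. The index that minimizes the approximation always lies in this second range.

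**1. Introduction.** Let $X_1,\dots,X_n$ be a random sample from a density $f$ on the real line, and let $\hat g=g(\cdot,\hat\theta)$ be a fitted parametric density, called the start. For a kernel $K$ and bandwidth $h$, write $K_h(z)=h^{-1}K(z/h)$, $\mu_2=\int z^2K(z)\,dz$ and $R(K)=\int K^2$. Naito (2004) introduced the estimators

$$
\hat f_\alpha(x)=\hat g(x)\frac{n^{-1}\sum_{i}K_h(X_i-x)\hat g(X_i)^{1-\alpha}}{\int K_h(t-x)\hat g(t)^{2-\alpha}\,dt}.\tag{1.1}
$$

The cases $\alpha=0,1$ go back to Hjort and Jones (1996), and $\alpha=2$ to Hjort and Glad (1995). Let $g_0$ be the limit of $\hat g$, and put

$$
q=g_0'/g_0,\qquad u=f'-qf.
$$

In this notation, Naito's Theorem 1 gives the leading pointwise bias $\frac12h^2\mu_2\{u'+(3-2\alpha)qu\}$. The leading variance is that of the kernel estimator $\tilde f(x)=n^{-1}\sum_iK_h(X_i-x)$. Integrating the leading terms gives an approximation (AMISE) to the mean integrated squared error (MISE), and hence an optimal index $\alpha_o$.

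Two questions remain. The first is whether the approximation describes the MISE. We show that it does for $\alpha<3/2$, and that this threshold is sharp. With the normal start and kernel, $\alpha_o$ exceeds $3/2$ for every nonnormal $f$. For logistic data its true rate is only $n^{-3/4}$.

The second question is how much can be gained from the weight in the fitting criterion, which is $\hat g^{-\alpha}$ in (1.1). Changing the index can improve only a constant. We show that a general weight improves the rate to $n^{-5/6}$, and that turning points of $f/g_0$ prevent further improvement.

Several earlier works are close to this one. Hjort and Glad (1995) computed the MISE of their estimator for normal mixtures. They also warned that isolated observations can be too influential, and suggested bounding the start away from zero. Theorem 2 determines when this effect changes the risk. Related families of guided regression estimators were studied by Martins-Filho, Mishra and Ullah (2008) and Fan, Wu and Feng (2009). Yoon et al. (2023) chose a weight to cancel the leading bias of a ratio of kernel estimators, and our bias function (3.1) is the counterpart of theirs. The cancelling weight is singular at turning points of the ratio, and our rate comes from resolving these singularities. Jones, Linton and Nielsen (1995) and Jones, Signorini and Hjort (1999) obtain bias $O(h^4)$ under four derivatives by a different device, namely a nonparametric start.

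Section 2 defines the estimators, and Section 3 gives their MISE. Section 4 discusses the best index and the lower bound over all weights. A weight attaining that bound is constructed in Section 5. Examples and supplementary remarks follow in Sections 6 and 7, and all proofs are in Section 8.

**2. Weighted local $L_2$-fitting criterion.** For a positive weight $w$, consider

$$
Q(x,\xi\,|\,w)=\int K_h(t-x)\{f(t)-\hat g(t)\xi\}^2w(t)\,dt .
$$

Minimizing its empirical version over $\xi$ and multiplying by $\hat g(x)$ gives

$$
\hat f_w(x)=\hat g(x)\frac{n^{-1}\sum_iK_h(X_i-x)w(X_i)\hat g(X_i)}{\int K_h(t-x)w(t)\hat g(t)^2\,dt}.\tag{2.1}
$$

We use the following conditions, in which $\Lambda$ is a nonrandom constant.

- **(K)** $K$ is a symmetric density, nonincreasing on $[0,\infty)$, with $K(z)\le Ce^{-cz^2}$ for some $c,C>0$.
- **(G)** $\hat g$ is a positive density, $\hat q=\hat g'/\hat g$ is continuously differentiable, and $|\hat q(0)|+\sup|\hat q'|\le\Lambda$.
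- **(W)** $w=\hat g^{-\alpha}e^V$, where $\alpha$ is fixed, $V\in C^2$ and $\sup|V'|\le\Lambda/h$.

Both $\hat g$ and $V$ may depend on the sample in any measurable way. Condition (G) holds for the normal, logistic and Student location-scale models when the estimate is kept in a compact parameter set.

EXAMPLE 1 (Power weights). Taking $V=0$ gives (1.1).

EXAMPLE 2 (Damped power weights). Put

$$
\bar q=\hat q/(1+h^2\hat q^2).\tag{2.2}
$$

For a bounded and possibly random index $\hat\alpha$, take $\alpha=1$ and $V'=(1-\hat\alpha)\bar q$. This weight behaves like $\hat g^{-\hat\alpha}$ where $h|\hat q|$ is small, and like $\hat g^{-1}$ where it is large.

We write $\|\cdot\|$ for the norm of $L_2(\mathbb R)$, $\|\cdot\|_D$ for that of $L_2(D)$, and $\langle x\rangle=1+|x|$. Smoothness is measured with the orthonormal Hermite functions $e_0,e_1,\dots$:

$$
\|\varphi\|_{(s)}^2=\sum_{l\ge0}(1+l)^s\Big(\int\varphi e_l\Big)^2 .
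$$

This norm is finite exactly when $\varphi$ lies in the Sobolev space $H^s$ and $\langle x\rangle^s\varphi\in L_2$. In particular, $\|f\|_{(2)}<\infty$ means that $f''$, $\langle x\rangle f'$ and $\langle x\rangle^2f$ are square integrable.

**3. Asymptotic theory.** The first result is an integrated form of Naito's theorem for general weights. It needs no influence function for $\hat\theta$ and no derivative of $f$ beyond those in the formula.

THEOREM 1. *Assume* (K), (G), (W), *$\|f\|_{(2)}<\infty$ and $|V'(0)|+\sup|V''|\le\Lambda$. Let $n\to\infty$ and $h\to0$. Suppose that $(\hat q,\hat q',V')(x)\to(q,q',v)(x)$ in probability for every $x$, with nonrandom limits. Put*

$$
B=u'+\{(3-2\alpha)q+2v\}u.\tag{3.1}
$$

*If $\alpha<3/2$, then*

$$
E\|\hat f_w-f\|^2=\frac{h^4}{4}\mu_2^2\|B\|^2+\frac{R(K)}{nh}+o\Big(h^4+\frac1{nh}\Big).\tag{3.2}
$$

*If $\alpha\ge3/2$, the same expansion holds for $E\|\hat f_w-f\|_J^2$, where $J=[-1/h,1/h]$.*

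Suppose that in Example 2 the index $\hat\alpha$ converges in probability to any real number. The damped estimator then has Naito's AMISE for that index as its true asymptotic risk. The undamped estimator can behave quite differently.

THEOREM 2. *Let $K$ be the standard normal density, and let $\hat g$ be the normal density fitted by unrestricted maximum likelihood. Set $\hat f_\alpha=0$ when the denominator of* (1.1) *diverges. Assume $EX_1^2<\infty$ and $\|f\|_{(2)}<\infty$.*

(a) *If $\alpha<3/2$, then* (3.2) *holds for $\hat f_\alpha$, with $v=0$.*

*For $\alpha\ge3/2$, put $j=2$ if $\alpha>3/2$ and $j=4$ if $\alpha=3/2$.*

(b) *Let $h=bn^{-\tau}$ with $\tau>0$, and put $\gamma=2(1-j\tau)$. If $\gamma\le0$, or if*

$$
E\exp(t|X_1|^\gamma)<\infty\quad\text{for every }t>0,\tag{3.3}
$$

*then* (3.2) *holds for every $b>0$. Otherwise $\limsup_n\operatorname{MISE}(\hat f_\alpha)=\infty$ for every sufficiently large $b$.*

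(c) *Put $\ell(y)=-\log\Pr(|X_1|>y)$. Suppose that, as $y\to\infty$, either $\ell(y)\asymp y^\gamma$ for some $0<\gamma\le2(1-j/5)$, or $\Pr(|X_1|>y)\asymp y^{-\nu}$ for some $\nu>2$. Then, for every sufficiently small fixed $h_0$,*

$$
\inf_{h\le h_0}\operatorname{MISE}(\hat f_\alpha)\asymp\frac1n\Big\{\frac n{\ell(\sqrt n)}\Big\}^{1/j}.
$$

For the usual bandwidths $bn^{-1/5}$, the exponent in (3.3) is $6/5$ when $\alpha>3/2$ and $2/5$ when $\alpha=3/2$.

**4. Goodness of estimators.** We first minimize the constant in (3.2).

PROPOSITION 1. *Let $f$ and $q$ be as in Theorem 1.*

(a) *If $v=0$ and $\|qu\|>0$, then $\|B\|$ is minimized at*

$$
\alpha_o=\frac32-\frac{\int q'u^2}{4\int q^2u^2}.
$$

*In particular, $\alpha_o>3/2$ whenever $g_0$ is normal and $f\ne g_0$.*

(b) *For every $\alpha$, the infimum of $\|B\|$ over smooth, compactly supported $v$ is zero.*

Part (a) explains why all the optimal indices in Naito's Tables 1 and 2 exceed $3/2$. Part (b) and Theorem 1 show that the best weight has MISE $o(n^{-4/5})$ with only two derivatives. The next theorem limits the gain. It places no smoothness or growth condition on the weight, which may depend on $f$, $n$ and $h$.

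THEOREM 3. *Let $K$ be a symmetric density such that $K(z)e^{c_0z^2/2}$ is log-concave for some $c_0>0$. Let the start be a fixed, positive, continuous density $g_0$, and let $f\in L_2$. Suppose that $r=f/g_0$ is $C^2$, has finitely many critical points, and has $r''\ne0$ at one or more of them. Then there are $c,h_0>0$ such that*

$$
\operatorname{MISE}(\hat f_w)\ge c\min\Big\{1,\ h^5+\frac1{nh}\Big\}\ge cn^{-5/6}
$$

*for all $n$, all $h\le h_0$, and all nonrandom measurable $w>0$ for which the denominator of* (2.1) *is everywhere finite.*

The normal, Epanechnikov, biweight and triangular kernels satisfy the hypothesis. Turning points cannot be avoided with the usual normal start: if $f\ne g_0$ and the two densities have the same mean, then $r$ is not monotone.

**5. Weight selection.** The function (3.1) vanishes formally for $w=g_0^{-3/2}|u|^{-1/2}$. This weight is infinite at the turning points of $r$, so we replace $|u|$ by a local average. Let $N=\lceil h^{-2}\rceil$ and $L(z)=e^{-|z|}/2$, and proceed as follows.

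1. Compute the pilot estimate of $f-\hat g$,
$$
\varphi=\sum_{l<N}\Big\{\frac1n\sum_{i=1}^ne_l(X_i)-\int\hat ge_l\Big\}e_l.\tag{5.1}
$$
2. Compute $\psi=\varphi'-\hat q\varphi$ and $P=L_h*|\psi|$. Take $P=1$ if $\psi\equiv0$.
3. With $\bar q$ as in (2.2), use the weight
$$
\hat w(x)=\hat g(x)^{-1}P(x)^{-1/2}\exp\Big\{-\frac12\int_0^x\bar q(t)\,dt\Big\}.\tag{5.2}
$$

The *ideal version* of $\hat w$ replaces the sample averages in (5.1) by $\int fe_l$. It is nonrandom when the start is nonrandom.

THEOREM 4. *Assume* (K), (G), *$\hat q\in C^2$ and $\sup|\hat q''|\le\Lambda$. Let $s>0$ with $s\ne5/2$. There are $C,h_0>0$, depending only on $K$, $\Lambda$ and $s$, such that*

$$
\operatorname{MISE}(\hat f_{\hat w})\le C\Big\{h^{\min(2s,5)}E\|f-\hat g\|_{(s)}^2+\frac1{nh}\Big\}\tag{5.3}
$$

*for every density $f\in L_2$, every $n$ and every $h\le h_0$. For $s=5/2$, the first term acquires a factor $\log(1/h)$. The same bounds hold for the ideal version.*

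Suppose that the expectation in (5.3) is bounded. For $s<5/2$, the best bandwidth gives the classical minimax rate $n^{-2s/(2s+1)}$. For $s>5/2$, the choice $h=n^{-1/6}$ gives $O(n^{-5/6})$, with no assumption on the critical points of $r$. If the model is correct and $E\|f-\hat g\|_{(s)}^2=O(1/n)$, a fixed bandwidth gives $O(1/n)$.

Theorem 3 and the ideal version of Theorem 4 combine as follows.

COROLLARY 1. *In the setting of Theorem 3, suppose that $g_0$ satisfies the conditions on the start in Theorem 4 and that $\|f-g_0\|_{(s)}<\infty$ for some $s>5/2$. Then, over nonrandom weights,*

$$
\inf_{h\le h_0}\inf_w\operatorname{MISE}(\hat f_w)\asymp n^{-5/6}.
$$

*The data-based weight* (5.2), *with $h=n^{-1/6}$, has MISE of at most this order.*

**6. Asymptotic comparison.** Table 1 applies these results to the normal kernel and start. In the last column the parameter estimate is kept in a compact set. The entries $n^{-4/5}$ are exact, because $B=0$ with $v=0$ would make $r$ monotone.

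TABLE 1. *Order of the MISE at the best bandwidth $h\le h_0$*

| $f$ | $\alpha<3/2$ | $\alpha=3/2$ | $\alpha>3/2$, including $2$ and $\alpha_o$ | Weight (5.2) |
|---|---|---|---|---|
| Finite normal mixture, not normal | $n^{-4/5}$ | $n^{-4/5}$ | $n^{-4/5}$ | $O(n^{-5/6})$ |
| Logistic | $n^{-4/5}$ | $n^{-4/5}$ | $n^{-3/4}$ | $O(n^{-5/6})$ |
| Student $t_\nu$, $\nu>2$ | $n^{-4/5}$ | $n^{-3/4}(\log n)^{-1/4}$ | $(n\log n)^{-1/2}$ | $O(n^{-5/6})$ |

In the last two rows, $(\log r)'$ equals $3x/\pi^2-\tanh(x/2)$ and $(\nu-2)x/\nu-(\nu+1)x/(\nu+x^2)$, respectively. Each has three zeros, and the zero at the origin is simple. Corollary 1 therefore applies to both densities with start $g_0$.

**7. Supplements.**

7.1. *The divergence in Theorem 2.* The proof uses rare samples containing one observation of order $\sqrt n$. A simulation of moderate size need not reveal the effect.

7.2. *Scope of the optimality statement.* By conditioning, Theorem 3 also covers weights computed from an independent sample. It does not cover an estimated start or arbitrary weights computed from the same sample. The constant in Corollary 1 is not determined here. The rate $n^{-5/6}$ is a limit of the fitting criterion: for $s>5/2$, series estimators and higher-order kernels can converge faster.

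**8. Proofs.** Positive constants $c,C$ may change from line to line, and $h$ is sufficiently small. We use the generic envelopes

$$
\mathcal E(z)=\exp\{C(1+|z|+h^2z^2)\},\qquad G(z)=Ce^{-cz^2},
$$

and write $G_h(z)=h^{-1}G(z/h)$. By (K), for each $\varepsilon>0$ we have $\mathcal E\le CK^{-\varepsilon}$ when $h$ is small. Let $D=\mathbb R$ if $\alpha<3/2$, and $D=J$ otherwise.

Put $\beta=2-\alpha$, $\rho=w\hat g^2$, $a=\rho'/\rho=\beta\hat q+V'$, and

$$
d(x)=\int K(z)\frac{\rho(x+hz)}{\rho(x)}\,dz,\qquad m_x(z)=\frac{\rho(x+hz)\hat g(x)}{d(x)\rho(x)\hat g(x+hz)}.
$$

Define $k(x,x+hz)=h^{-1}K(z)m_x(z)$. Then $\hat f_w=n^{-1}\sum_ik(\cdot,X_i)$ and $\hat f_w-f=Tf+Z$, where

$$
T\varphi(x)=\int k(x,y)\varphi(y)\,dy-\varphi(x),\qquad Z(x)=\hat f_w(x)-\int k(x,y)f(y)\,dy.
$$

Note that $T\hat g=0$. The three lemmas below assume (K), (G) and (W).

LEMMA 1. *There is $\kappa\in(0,1)$ such that $m_x(z)+|m_x'(z)|\le CK(z)^{-\kappa}$ for $x\in D$. In particular, $k(x,y)\le G_h(x-y)$ for $x\in D$.*

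PROOF. Put $\lambda=h\hat q(x)$. Up to factors between $1/\mathcal E(z)$ and $\mathcal E(z)$, the ratios $\hat g(x+hz)/\hat g(x)$ and $\rho(x+hz)/\rho(x)$ equal $e^{\lambda z}$ and $e^{\beta\lambda z}$. Also

$$
|m_x'(z)|=h|(a-\hat q)(x+hz)|\,m_x(z)\le C(1+|\lambda|+|z|)m_x(z).
$$

On $J$, $\lambda$ is bounded. Hence $d\asymp1$ and $m_x\le\mathcal E$ there, which proves the claim on $J$.

Now let $\alpha<3/2$, so that $\beta>|\beta-1|$. Choose $\kappa_0,\delta\in(0,1)$ with $\kappa_0(1-\delta)\beta>|\beta-1|$. Fix $z_0>0$ with $K(z_0)>0$, and put $y=\max(|z|,z_0)$. Restrict the integral defining $d(x)$ to the interval from $(1-\delta)y$ to $y$, reflected if $\lambda<0$. This gives

$$
d(x)\ge K(y)e^{(1-\delta)\beta|\lambda|y}/\mathcal E(z).
$$

Taking $z=0$ shows that $d\ge c$, so $1/d\le Cd^{-\kappa_0}$. Since $K(y)\ge cK(z)$,

$$
m_x(z)\le\mathcal E(z)e^{|\beta-1||\lambda z|}d(x)^{-\kappa_0}\le\mathcal E(z)K(z)^{-\kappa_0}e^{-c|\lambda|}.
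$$

Any $\kappa\in(\kappa_0,1)$ now works. □

Under the additional bound on $V$ in Theorem 1, we have $|a(x)|\le C\langle x\rangle$. For $x\in J$, both ratios in the preceding proof then differ from one by at most $h\langle x\rangle\mathcal E(z)$. Consequently

$$
|m_x(z)-1|+|m_x'(z)|\le h\langle x\rangle\mathcal E(z),\qquad x\in J.\tag{8.1}
$$

LEMMA 2. *We have $E\|Z\|_D^2\le C/(nh)$, uniformly in $f$. Under the conditions of Theorem 1, $E\|Z-Z_0\|_D^2=o\{1/(nh)\}$, where $Z_0=\tilde f-E\tilde f$.*

PROOF. For $t\ne0$, let $Z_t(x)$ be the average

$$
\frac1n\sum_iK_h(X_i-x)\,1\{(X_i-x)/(ht)>1\}
$$

minus its expectation. It involves neither $\hat g$ nor $V$. Since $m_x(z)=m_x(0)+\int_0^zm_x'$,

$$
Z(x)-Z_0(x)=\{m_x(0)-1\}Z_0(x)+\int\operatorname{sgn}(t)m_x'(t)Z_t(x)\,dt.
$$

Suppose that $|m_x(0)-1|+|m_x'(t)|\le\epsilon(x)K(t)^{-\kappa}$ on $D$, with $\epsilon$ nonrandom and bounded. If $K(t)=0$, then $Z_t=0$. Otherwise, by the monotonicity of $K$,

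$$
K(t)^{-2\kappa}E\|\epsilon Z_t\|^2\le\frac1{nh}\int_{|z|\ge|t|}K(z)^{2-2\kappa}E\epsilon(X_1-hz)^2\,dz.
$$

The square root of the integral has a Gaussian bound in $t$. Lemma 1 allows $\epsilon=C$, so Minkowski's inequality gives the first claim. For the second, Lemma 1 and (8.1) allow $\epsilon(x)=C\min(1,h\langle x\rangle)$, and dominated convergence applies. □

For $U\in H^1$, define

$$
H_x(y)=\frac{\rho(y)}{\rho(x)}\int_x^y\frac{\hat g(x)}{\hat g(t)}U(t)\,dt,\qquad SU(x)=\frac1{d(x)}\int K(z)H_x(x+hz)\,dz.
$$

Since $(\varphi/\hat g)'=(\varphi'-\hat q\varphi)/\hat g$, we have $T\varphi=S(\varphi'-\hat q\varphi)$. For $x\in J$,

$$
|H_x(x+hz)|\le h\mathcal E(z)\Big|\int_0^z|U(x+ht)|\,dt\Big|,\qquad|SU(x)|\le h\,(G_h*|U|)(x).\tag{8.2}
$$

LEMMA 3. *Put $K_2(z)=\int_{|z|}^\infty(t-|z|)K(t)\,dt$, so that $\int K_2=\mu_2/2$. For $x\in J$,*

$$
\begin{aligned}
SU(x)={}&h^2\int K_2(z)m_x(z)\{U'+(2a-\hat q)U\}(x+hz)\,dz\\
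&+\frac{h^2}{d(x)}\int K_2(z)\{(a'+a^2)H_x\}(x+hz)\,dz,
\end{aligned}\tag{8.3}
$$

*provided that the second integral converges absolutely.*

PROOF. We have $H_x(x)=0$ and

$$
H_x''=(a'+a^2)H_x+\frac{\rho\,\hat g(x)}{\rho(x)\hat g}\{U'+(2a-\hat q)U\}.
$$

Apply Taylor's formula with integral remainder to $H_x(x+hz)$. The linear term integrates to zero because $K$ is symmetric. □

PROOF OF THEOREM 1. Put $U=f'-\hat qf$, $\hat B=U'+(2a-\hat q)U$ and $U_1=|f'|+\langle x\rangle f$. Then

$$
|U|\le CU_1,\qquad|\hat B|\le C(|f''|+\langle x\rangle U_1)\in L_2.
$$

Dominated convergence gives $E\|\hat B-B\|^2\to0$.

The function $h\langle x\rangle1_J(x)$ is bounded and tends to zero pointwise. By (8.1) and the continuity of translation in $L_2$, the first integral in (8.3) therefore differs from $\mu_2B/2$ by a term whose expected squared norm on $J$ tends to zero.

Next, $|a'+a^2|\le C\langle x\rangle^2$. By (8.2), the second term of (8.3) is at most

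$$
h^2\cdot h\langle x\rangle\,\{G_h*(\langle\cdot\rangle U_1)\}(x).
$$

The convolution converges in $L_2$, so the norm of this term on $J$ is $o(h^2)$.

If $\alpha<3/2$, Lemma 1 also gives

$$
\|Tf\|_{J^c}\le h^2\|\langle x\rangle^2f+G_h*(\langle\cdot\rangle^2f)\|_{J^c}=o(h^2).
$$

Together with Lemma 2, these estimates yield

$$
E\big\|\hat f_w-f-\tfrac12h^2\mu_2B-Z_0\big\|_D^2=o\{h^4+1/(nh)\}.
$$

Finally, $B$ is nonrandom, $EZ_0=0$ and $E\|Z_0\|_D^2\sim R(K)/(nh)$. □

PROOF OF THEOREM 2. Let $\hat\mu,\hat\sigma^2$ be the estimates, and let $\phi_b$ denote the $N(0,b^2)$ density. Put

$$
\eta=h/\hat\sigma,\qquad Y_i=(X_i-\hat\mu)/\hat\sigma,\qquad\omega=1+\beta\eta^2,\qquad p=\eta^2+1/\omega.
$$

The denominator of (1.1) is finite exactly when $\omega>0$. In that case, completing the square gives

$$
k(x,X_i)=(\omega/p)^{1/2}e^{\Delta Y_i^2/2}\,\phi_{h/\sqrt p}\Big(x-\hat\mu-\frac{X_i-\hat\mu}p\Big),\tag{8.4}
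$$

where

$$
\Delta=1-\beta-\frac{\omega-\beta}{1+\omega\eta^2}=\eta^2\,\frac{2\alpha-3+\beta(1-\beta)\eta^2}{1+\omega\eta^2}.
$$

For $\alpha\ge3/2$ and small $\eta$, $\Delta$ is positive and of order $\eta^j$.

*Step 1: exceptional samples.* Since $Y_i^2\le n$, $\Delta\le1+2|\beta|$ and $p\ge1/\omega$, we always have

$$
\|\hat f_\alpha\|^2\le Ch^{-1}(1+\hat\sigma^{-3})e^{Cn}.
$$

Let $\Omega$ be the event that $\hat\sigma\ge\varepsilon$ and at least half of the observations lie in $[-b_0,b_0]$. The second requirement fails with probability at most $2^n\Pr(|X_1|>b_0)^{n/2}$.

If $\hat\sigma\le t$, then at least half of the observations lie within $3t$ of one of them. Since $f\in H^1$ is bounded, for small $t$ we get

$$
\Pr(\hat\sigma\le t)\le n2^n(6t\sup f)^{n/2-1}.
$$

Take $\varepsilon$ small and $b_0$ large, and sum over dyadic values of $t\le\varepsilon$. This gives

$$
E[1_{\Omega^c}(h^{-1}+\|\hat f_\alpha\|^2)]=O(e^{-n}/h).\tag{8.5}
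$$

On $\Omega$ we have $|\hat\mu|\le b_0+\sqrt2\hat\sigma$, so (G) holds. Replace $\hat g$ by $g_0$ off $\Omega$. Theorem 1 applies to the modified estimator, whose squared norm on $D$ is at most $C/h$ by Lemma 1. By (8.5), the expansion on $D$ holds for $\hat f_\alpha$ as well. This proves (a).

From now on $\alpha\ge3/2$. As $\|f\|_{J^c}^2=o(h^4)$, expansion (3.2) holds whenever $E[1_\Omega\|\hat f_\alpha\|_{J^c}^2]=o\{h^4+1/(nh)\}$.

*Step 2: upper bound off $J$.* On $\Omega$, we have $\eta\le Ch$ and $|Y_i|\le C\langle X_i\rangle$. The normal density in (8.4) is centered at $X_i+O(h^2\langle X_i\rangle)$. Terms with $|X_i|\le1/(2h)$ therefore have bounded mass, and their norm on $J^c$ is $O(e^{-1/h})$.

The inner product of the $i$th and $l$th normal densities is at most $C\phi_{2h}(X_i-X_l)$. Define

$$
W(y)=\exp\{Ch^j\min(\langle y\rangle^2,n)\}\,1\{|y|>1/(2h)\}.
$$

Expanding the squared norm of the remaining sum and taking expectations gives

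$$
E[1_\Omega\|\hat f_\alpha\|_{J^c}^2]\le C\Big\{e^{-1/h}+\frac{EW(X_1)^2}{nh}+\|Wf\|^2\Big\}.
$$

This is negligible in each of the following cases, where $c_1>0$ is a small constant not depending on $t$.

(A) Suppose $0<\gamma<2$, $Ee^{t\langle X_1\rangle^\gamma}<\infty$ and $nh^j\le c_1tn^{\gamma/2}$. Since $\min(\langle y\rangle^2,n)\le\langle y\rangle^\gamma n^{1-\gamma/2}$, we have $W(y)^2\le e^{t\langle y\rangle^\gamma/2}$. Hence

$$
\|Wf\|^2\le CEW(X_1)^2\le C\exp\{-t(2h)^{-\gamma}/2\}.
$$

(B) Suppose $nh^j\le c_1\log n$. Then $W^2\le n^{1/8}$, so $EW(X_1)^2\le Cn^{1/8}h^2$ and $\|Wf\|^2\le Cn^{1/8}h^4$. Moreover $n^{1/8}(h^2+nh^5)\to0$.

These cases prove the sufficiency in (b), where $nh^j=b^jn^{\gamma/2}$.

*Step 3: lower bound.* Fix $A>1$. Consider the independent events

$$
\sqrt n<|X_1|\le A\sqrt n,\qquad\sum_{i\ge2}X_i^2\le2nEX_1^2.
$$

The second has probability at least $1/2$. On their intersection, $\hat\mu^2+\hat\sigma^2\le C$. For large $n$ we also have $\hat\sigma^2\ge(X_1-\hat\mu)^2/n\ge1/4$ and $Y_1^2\ge cn$. All terms (8.4) are nonnegative, so keeping only the first gives, uniformly in $h\le h_0$,

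$$
E\|\hat f_\alpha\|^2\ge cn^{-2}e^{cnh^j}\Pr(\sqrt n<|X_1|\le A\sqrt n).\tag{8.6}
$$

Suppose that (3.3) fails at $t$. Then $\Pr(2^l<|X_1|\le2^{l+1})\ge\exp(-8t2^{l\gamma})$ for infinitely many $l$. Taking $n=4^l$, $A=2$ and $b$ large in (8.6) completes (b).

For (c), put $h_n=\{\ell(\sqrt n)/n\}^{1/j}$, which is $O(n^{-1/5})$. Case (A) or (B), with $h$ a small multiple of $h_n$, gives the upper bound. For large $A$, the probability in (8.6) is at least $e^{-\ell(\sqrt n)}/2$, and $\ell(\sqrt n)\ge c\log n$. Thus, for large $b$, the MISE tends to infinity uniformly over $bh_n\le h\le h_0$. For $h\le bh_n$, the expansion on $J$ bounds it below by $c/(nh_n)$. □

PROOF OF PROPOSITION 1. Integration by parts gives $2\int quu'=-\int q'u^2$. For $v=0$, therefore,

$$
\|B\|^2=\|u'\|^2+(2\alpha-3)\int q'u^2+(2\alpha-3)^2\|qu\|^2 .
$$

This proves (a), since $q'$ is a negative constant for normal $g_0$.

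For (b), the closure of $\{vu\}$ in $L_2$ consists of all functions that vanish almost everywhere on $\{u=0\}$. The function $u'+(3-2\alpha)qu$ is one of them, because $u'=0$ almost everywhere on that set. □

PROOF OF THEOREM 3. Let $\pi_x$ be the probability density proportional to $K_h(t-x)\rho(t)$, where $\rho=wg_0^2$. Then

$$
k(x,t)=\frac{g_0(x)}{g_0(t)}\pi_x(t),\qquad Tf(x)=g_0(x)\Big\{\int r\pi_x-r(x)\Big\}.
$$

The MISE equals $\|Tf\|^2+\mathcal V/n$, where $\mathcal V=\iint k(x,t)^2f(t)\,dt\,dx-\|f+Tf\|^2$.

If the theorem fails, there is a sequence $(h,w)$ with $h\to0$ and $\|Tf\|\to0$ along which either $h\mathcal V\to0$ or $\|Tf\|^2=o(h^5)$. We exclude both cases, passing to subsequences freely. We may assume that $\int r\pi_x\to r(x)$ for almost every $x$, and we call such points good.

Apply log-concavity to $K(z)e^{c_0z^2/2}$. For $x\le x'$ and $t\le t'$ this gives

$$
\pi_x(t')\pi_{x'}(t)\le e^{-c_0(x'-x)(t'-t)/h^2}\pi_x(t)\pi_{x'}(t').
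$$

In particular, the smallest median $M(x)$ of $\pi_x$ is nondecreasing. Integrating over one side of $M(x')$ gives, for either order of $x$ and $x'$,

$$
\pi_x(t)\le2e^{-c_0(x'-x)\{t-M(x')\}/h^2}\pi_{x'}(t)\quad\text{if }(x'-x)\{t-M(x')\}>0.\tag{8.7}
$$

*Step 1: $M(x)\to x$.* By Helly's theorem, $M$ converges pointwise to a nondecreasing $M_\infty$ with values in $[-\infty,\infty]$. Since $r$ is monotone in each tail, it extends continuously to a map $[-\infty,\infty]\to[0,\infty]$. All its level sets are finite.

Let $x$ be a good continuity point of $M_\infty$. If $M_\infty(x)<b<\infty$, choose a good $x'>x$ with $M_\infty(x')<b$. Then (8.7) gives $\int_b^\infty(1+r)\pi_x\to0$. The same argument applies on the left, so $\int r\pi_x\to r(M_\infty(x))$. Thus $r\circ M_\infty=r$ outside a null set $\mathcal N$.

It follows that $M_\infty$ is constant on no interval, so it is finite and strictly increasing. If $r(x)\notin r(\mathcal N)$, then $M_\infty$ maps the finite set $\{y\in\mathbb R:r(y)=r(x)\}$ increasingly into itself, and therefore fixes $x$. Such $x$ are dense, because $r(\mathcal N)$ is null. By monotonicity, $M_\infty(x)=x$ everywhere.

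*Step 2: the variance.* Take a compact interval $I$ with $f>0$ on a neighborhood of it. By monotonicity and Step 1,

$$
\int_I\{M(x+h)-M(x-h)\}\,dx\le Ch.
$$

The integrand is therefore $O(h)$ on at least half of $I$. By (8.7), for a large fixed $A$, $\pi_x$ gives mass at least $1/2$ to $[M(x-h)-Ah,\ M(x+h)+Ah]$. For small $h$, this interval lies in a compact set on which $f/g_0^2\ge c$.

The Cauchy–Schwarz inequality now gives $\int k(x,t)^2f(t)\,dt\ge c/h$ on half of $I$. Since $\|f+Tf\|$ is bounded, $\mathcal V\ge c/h$. This excludes the first case.

*Step 3: rescaling at a turning point.* Suppose that $\|Tf\|^2=o(h^5)$, and let $r'(x_0)=0\ne r''(x_0)$. Let $p_\xi$ be the law of $\tau=(t-x_0)/h$ under $\pi_{x_0+h\xi}$, and put

$$
r_h(\tau)=\frac{2\{r(x_0+h\tau)-r(x_0)\}}{h^2r''(x_0)}.
$$

Then $r_h\to\tau^2$ locally uniformly. For some $\delta>0$, we also have $\tau^2/2\le r_h\le2\tau^2$ on $|h\tau|\le\delta$. Along a subsequence, our supposition gives $\int r_h\,dp_\xi\to\xi^2$ for almost every $\xi$.

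Apply (8.7) with good points $x'$ on either side of $x_0$, at distance between $\delta/4$ and $\delta/2$. By Step 1, the region $|h\tau|>\delta$ contributes $O(h^{-2}e^{-c/h^2})$ to $\int(1+|r_h|)\,dp_\xi$.

Hence the median of $p_\xi$ stays bounded for almost every $\xi$, and by monotonicity for every $\xi$. Taking $x'=x\pm h$ in (8.7) shows that each $p_\xi$ has exponential tails, uniformly in $h$. Therefore

$$
\int\tau^2\,dp_\xi\to\xi^2\quad\text{for almost every }\xi.\tag{8.8}
$$

*Step 4: (8.8) is impossible.* Below, $\xi$ ranges over the points where (8.8) holds. By rescaling $K$ at the outset, we may assume that the interior of its support is $(-\omega,\omega)$ with $\omega=1$ or $\infty$. On that interval $K$ is positive and continuous. Write

$$
p_\xi(d\tau)=K(\tau-\xi)\,\nu_h(d\tau)/A_h(\xi),
$$

where $\nu_h$ has density proportional to $\rho(x_0+h\tau)$ and $\nu_h[-\frac12,\frac12]=1$.

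Let $0<\varepsilon<b<\omega$. By (8.8), $\limsup p_\xi(|\tau|>\varepsilon)\le\xi^2/\varepsilon^2$. For all small $\xi$, $K(\tau-\xi)$ lies between two fixed positive constants on $|\tau|\le b$. Letting $\xi\to0$ shows that $\nu_h$ converges vaguely on $(-\omega,\omega)$ to the point mass $\delta_0$. If $\omega=\infty$, the uniform tail bound then gives $\int\tau^2\,dp_\xi\to0$, contrary to (8.8).

Let $\omega=1$. For $0<\xi<1$, $A_h(\xi)$ is bounded. Otherwise, along a subsequence, $p_\xi(\tau\le b)\to0$ for every $b<1$, and (8.8) would force $\xi^2\ge1$. So $\nu_h$ is bounded on compact subsets of $(-1,2)$, and it has a vague limit $\nu$ there.

Suppose that $\nu$ charges $(1+\varepsilon,2-\varepsilon)$, and let $1<\xi<5/4$. Then $A_h(\xi)$ is bounded away from zero, so $p_\xi(\tau\le b)\to0$ for every $b<1$. By (8.8),

$$
\limsup p_\xi(\tau>1+\varepsilon)\le(\xi^2-1)/\varepsilon.
$$

On the other hand, $\nu_h[0,1+\varepsilon]$ is bounded and $K(\tau-\xi)\ge c$ on $(1+\varepsilon,2-\varepsilon)$. Thus $p_\xi(\tau>1+\varepsilon)\ge c\,p_\xi(\tau\le1+\varepsilon)$ for small $h$, with $c$ independent of $\xi$. Letting $\xi\downarrow1$ gives a contradiction.

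Hence $\nu=\delta_0+b\delta_1$ for some $b\ge0$. For almost every $\xi\in(0,1)$, (8.8) becomes

$$
bK(1-\xi)/K(\xi)=\xi^2/(1-\xi^2).
$$

Multiplying the identities at $\xi$ and $1-\xi$ gives $b^2=\xi(1-\xi)/\{(1+\xi)(2-\xi)\}$ almost everywhere. The right side is not constant, so the second case is excluded too. □

PROOF OF THEOREM 4. Since $|L'|=L$ almost everywhere, we have $|P'|\le P/h$. Also $|\bar q|\le1/(2h)$. Thus (5.2) satisfies (W) with $\alpha=1$ and $V'=-(P'/P+\bar q)/2$. By Lemmas 1 and 2, $T$ is bounded on $L_2$ by a nonrandom constant, and $E\|Z\|^2\le C/(nh)$. As $T\hat g=0$,

$$
\|Tf\|\le\|T\varphi\|+C\|f-\hat g-\varphi\|.\tag{8.9}
$$

Let $\varphi_j$ be the part of $\varphi$ with Hermite indices $4^j\le1+l<4^{j+1}$. Only blocks with $2^j\le2/h$ occur. Put $A=\sum_j2^{5j/2}\|\varphi_j\|$. We shall prove, for every sample, that

$$
\|T\varphi\|\le Ch^{5/2}A.\tag{8.10}
$$

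Since $T\varphi=S\psi$, we may assume that $\psi\not\equiv0$.

*Step 1: bounds on the pilot.* Both $xe_l$ and $e_l'$ are combinations of $e_{l-1}$ and $e_{l+1}$ with coefficients $O(\sqrt{1+l})$. Each differentiation or multiplication by $x$ therefore costs a factor $C2^j$ on block $j$. With $\psi_j=\varphi_j'-\hat q\varphi_j$, the bounds on $\hat q$ give

$$
\|\psi_j'\|\le C2^{2j}\|\varphi_j\|,\qquad\|\psi_j''\|+\|\langle x\rangle^2\psi_j\|+\|\langle x\rangle^3\varphi_j\|\le C2^{3j}\|\varphi_j\|.
$$

Summing over $j$,

$$
\|\psi''\|+\|\langle x\rangle^2\psi\|+\|\langle x\rangle^3\varphi\|\le Ch^{-1/2}A.\tag{8.11}
$$

Define the seminorm $[F]_2=\sup\{\sum_i|F(b_i)-F(a_i)|^2\}^{1/2}$, the supremum being over finite families of disjoint intervals $(a_i,b_i)$. The inequality $(y-z)^2\le2\big|y|y|-z|z|\big|$ gives $[F]_2^2\le4\|F\|\,\|F'\|$. Applying this to each $\psi_j'$ yields

$$
[\psi']_2\le CA.\tag{8.12}
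$$

*Step 2: the cost of sign changes.* The use of (8.12) here is borrowed from the study of $\psi\mapsto|\psi|$ on Besov spaces, where smoothness $3/2$ is critical; see Oswald (1992) and Bourdaud, Lanza de Cristoforis and Sickel (2006).

The function $\psi$ vanishes at infinity, so $\psi'$ has a zero in each component $I$ of $\{\psi\ne0\}$. Hence $\sum_I\sup_I|\psi'|^2\le[\psi']_2^2$.

Let $\psi_\pm$ be the positive and negative parts of $\psi$. If $\psi_+(y)\psi_-(y+t)>0$, both points lie within $|t|$ of a zero of $\psi$. Therefore

$$
\int\psi_+(y)\psi_-(y+t)\,dy\le\int_{\operatorname{dist}(y,\{\psi=0\})\le|t|}\psi(y)^2\,dy\le\frac23|t|^3\sum_I\sup_I|\psi'|^2\le C|t|^3A^2.
$$

Put $P_\pm=L_h*\psi_\pm$ and $P_\wedge=\min(P_+,P_-)$. Integrating the last bound against $L_h*L_h$ gives

$$
\|P_\wedge\|^2\le\int P_+P_-\le Ch^3A^2.\tag{8.13}
$$

Let $\bar\psi=L_h*\psi=P_+-P_-$. The identity $h^2(L_h*F)''=L_h*F-F$ and (8.11) give

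$$
\|\bar\psi-\psi\|\le h^2\|\psi''\|\le Ch^{3/2}A.\tag{8.14}
$$

The same identity gives $h^2P''=P-|\psi|=|\bar\psi|-|\psi|+2P_\wedge$. Hence $\|P''\|\le Ch^{-1/2}A$.

Integration by parts, as in Lions and Villani (1995), gives

$$
\int P'^4/P^2=3\int P'^2P''/P.
$$

The integrals are finite and the boundary terms vanish, because $|P'|\le P/h$ and $P\in H^1$. Thus $\|P'^2/P\|\le3\|P''\|$. Put $\Psi=|P''|+P'^2/P+\langle x\rangle^2P$. Using (8.11) for the last term, we obtain

$$
\|\Psi\|\le Ch^{-1/2}A.\tag{8.15}
$$

*Step 3: cancellation of the bias.* We have $\bar\psi=P-2P_-=2P_+-P$ and $P_\pm(x+hz)\le e^{|z|}P_\pm(x)$. At each $x\in J$, use the representation involving the smaller of $P_\pm(x)$. Then (8.2) gives

$$
|S\psi|\le|SP|+ChP_\wedge+hG_h*|\psi-\bar\psi|\quad\text{on }J.
$$

By (8.13) and (8.14), the last two terms have norm at most $Ch^{5/2}A$.

For the weight (5.2),

$$
P'+(2a-\hat q)P=(\hat q-\bar q)P,\qquad|\hat q-\bar q|\le h\hat q^2/2,\qquad|a'+a^2|P\le C\Psi.
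$$

With $U=P$, (8.2) also gives $|H_x(x+hz)|\le h\mathcal E(z)P(x+hz)$. Lemma 3 therefore yields $|SP|\le h^3G_h*\Psi$ on $J$. By (8.15), $\|T\varphi\|_J\le Ch^{5/2}A$.

Off $J$, Lemma 1 and (8.11) give

$$
\|T\varphi\|_{J^c}\le Ch^3\|\langle x\rangle^3\varphi\|\le Ch^{5/2}A.
$$

This proves (8.10).

*Step 4: the pilot error.* The pilot $\varphi$ is the projection of $f-\hat g$ on $e_0,\dots,e_{N-1}$, plus

$$
\zeta=\sum_{l<N}\Big\{\frac1n\sum_ie_l(X_i)-\int fe_l\Big\}e_l.
$$

In the ideal version, $\zeta$ is absent. Mehler's formula states that, for $0<t<1$,

$$
\sum_lt^le_l(x)^2=\{\pi(1-t^2)\}^{-1/2}\exp\{-x^2(1-t)/(1+t)\}.
$$

Taking $t=1-1/N$ gives $\sum_{l<N}e_l(x)^2\le C\sqrt N$. Hence $E\|\zeta\|^2\le C/(nh)$.

Block $j$ of $f-\hat g$ has norm at most $2^{-js}\|f-\hat g\|_{(s)}$. For $s\ne5/2$, summing geometric series gives

$$
h^{5/2}A+\|f-\hat g-\varphi\|\le Ch^{\min(s,5/2)}\|f-\hat g\|_{(s)}+C\|\zeta\|.
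$$

For $s=5/2$, the Cauchy–Schwarz inequality over the $O(\log(1/h))$ blocks gives the same bound with a factor $\sqrt{\log(1/h)}$ in the first term on the right. Combining this with (8.9), (8.10) and the bound on $Z$ proves the theorem. □
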